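\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Analytic continuation and Fourier asymptotics\\
of the nonlinear Schr\"odinger ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We find the maximal holomorphic extension of the ground state of
$-\Delta Q+Q=Q^p$ in $\RR^d$, for every $d\ge2$ and every real subcritical $p$.
We deduce that the Fourier transform of $Q$ is positive and compute its asymptotics.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and $1<p<\frac{d+2}{d-2}$, with no upper bound on $p$ if $d=2$. The equation
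\begin{equation}\label{eq:nls}
-\Delta Q+Q=Q^p\qquad\text{in }\RR^d
\end{equation}
has a positive radial solution tending to $0$ at infinity (see \cite{strauss}, \cite{bl}),
and Kwong \cite{kwong} proved that there is only one. This is the ground state. It is the
profile of the soliton of the nonlinear Schr\"odinger equation and the optimizer in the
Gagliardo--Nirenberg inequality \cite{weinstein}. Write $Q=Q(r)$ with $r=|x|$. By
Gidas--Ni--Nirenberg \cite{gnn}, $Q'(r)<0$ for $r>0$ and
\begin{equation}\label{eq:decay}
\lim_{r\to\infty}r^{(d-1)/2}e^{r}Q(r)=C_0\in(0,\infty).
\end{equation}
Throughout we put
$$\kappa=\frac2{p-1},\qquad c=\big(\kappa(\kappa+1)\big)^{\kappa/2},\qquad
\widehat f(k)=\int_{\RR^d}f(x)e^{-ik\cdot x}\,dx .$$

In dimension one, $Q$ is a multiple of $\cosh^{-\kappa}(r/\kappa)$. Its complex singularities
all lie on the imaginary axis, and its Fourier transform is an explicit positive function.
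For $d\ge2$ the function $Q$ is still real analytic, but no formula for it is known.
We consider two questions. How far does $Q$ continue into the complex domain? Is
$\widehat Q$ positive, and how does it decay? The first question is the case of the ground
state in a general problem formulated by Cappiello and Nicola \cite{cn}: to identify the
maximal holomorphic extension of decaying solutions of semilinear elliptic equations.

We answer both questions for all $d$ and $p$. The first answer is a product formula.

\begin{thm}\label{th:main}
There are a number $A>0$ and a positive real analytic function $\rho$ on $(A,\infty)$, with
$\int_A^\infty y^{-2}\rho(y)\,dy<\infty$, such that
\begin{equation}\label{eq:product}
Q(r)=Q(0)\Big(1+\frac{r^2}{A^2}\Big)^{-\kappa}
\exp\left(-\int_A^\infty\log\Big(1+\frac{r^2}{y^2}\Big)\rho(y)\,dy\right).
\end{equation}
Thus $Q$ extends holomorphically and without zeros to
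$$\Omega=\CC\setminus\{iy\ |\ y\in\RR,\ |y|\ge A\}.$$
It has no holomorphic extension to a larger domain in $\CC$. The number $A$ is the blow-up
point of the solution of
\begin{equation}\label{eq:q}
q''+\frac{d-1}{y}\,q'=q^p-q,\qquad q(0)=Q(0),\quad q'(0)=0,
\end{equation}
and $q(y)=Q(iy)\sim c\,(A-y)^{-\kappa}$ as $y\uparrow A$.
\end{thm}

As a function on $\RR^d$, $Q$ therefore extends to all $\zeta\in\CC^d$ with
$\zeta_1^2+\dots+\zeta_d^2\notin(-\infty,-A^2]$, and its widest tube of holomorphy is
$|\im\zeta|<A$.

\begin{cor}\label{cor:1}
For each $s>0$ there is a probability measure $\nu_s$ on $(0,\infty)$ such that
$$Q(x)^s=Q(0)^s\int_0^\infty e^{-t|x|^2}\,d\nu_s(t).$$
The Fourier transform of $Q^s$ is positive, strictly decreasing in $|k|$ and completely
monotone in $|k|^2$. In particular $\widehat Q>0$.
\end{cor}

Bona and Li \cite{bonali} continued solitary waves to strips. For a wide class of equations,
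Cappiello and Nicola \cite{cn} replaced the strip by a sector of unspecified aperture. For
$p=3$, Fodor, Forg\'acs, Horv\'ath and Mezei \cite{ffhm} located the singularities $\pm iA$
numerically, finding $A\approx1.09256$ for $d=2$ and $A\approx0.60218$ for $d=3$. They used
them to compute the radiation of oscillons. Lenzmann and Sok \cite{ls} proved by rearrangement
in Fourier space that $\widehat Q$ is nonnegative and radially decreasing when $p$ is an odd
integer (see also \cite{bls}). Their method covers far more general operators than $-\Delta$,
but it needs the nonlinearity to become a convolution power. As far as we know, the sign of
$\widehat Q$ was open for non-integer $p$ and $d\ge2$, and the maximal extension was unknown
even for $p=3$.

Theorem \ref{th:main} also characterizes $Q(0)$ by local data. For $\beta>1$ let $u$ be the
radial solution of \eqref{eq:nls} near the origin with $u(0)^{p-1}=\beta$, and write
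$$-\frac{u'(r)}{r\,u(r)}=\sum_{n\ge0}(-1)^ns_n(\beta)\,r^{2n}.$$

\begin{cor}\label{cor:2}
All the matrices $(s_{i+j}(\beta))_{0\le i,j\le N}$ and $(s_{i+j+1}(\beta))_{0\le i,j\le N}$,
$N\ge0$, are positive semidefinite if and only if $\beta=Q(0)^{p-1}$.
\end{cor}

The second theorem gives the decay of $\widehat Q$ and of the Taylor coefficients of $Q$.
The only constant in it that is not explicit is $A$.

\begin{thm}\label{th:main-2}
As $|k|\to\infty$,
\begin{equation}\label{eq:fourier}
\widehat Q(k)\sim\frac{2\pi c}{\Gamma(\kappa)}\,(2\pi A)^{\frac{d-1}2}\,
|k|^{\kappa-\frac{d+1}2}\,e^{-A|k|}.
\end{equation}
Moreover $Q(r)=\sum_{n\ge0}(-1)^nq_nr^{2n}$ for $|r|<A$, where all $q_n>0$ and
\begin{equation}\label{eq:taylor}
q_n\sim\frac{c}{\Gamma(\kappa)}\Big(\frac2A\Big)^{\kappa}n^{\kappa-1}A^{-2n}
\qquad(n\to\infty).
\end{equation}
\end{thm}

\begin{cor}\label{cor:3}
If $p>1+\frac4{d+1}$, then $\widehat Q$ is not log-concave.
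\end{cor}

Log-concavity of $\widehat Q$ was suggested in \cite[Section 2.1]{ls} as a possible tool for
proving uniqueness of optimizers in general Gagliardo--Nirenberg inequalities. Corollary
\ref{cor:3} shows that it fails for the Laplacian for every odd $p$ once $d\ge2$.

Our proofs use the radial ODE. We do not know whether Corollary \ref{cor:1} holds for ground
states of the fractional Laplacian.

\section{Consequences of the radial equation}

Put $b=d-1>0$ and $D=r\,\frac{d}{dr}$, and define
$$v=-\log Q,\qquad \xi=v',\qquad X=r\xi,\qquad P=e^{-(p-1)v}.$$
For complex $r$ it is always $v$ that we continue, and $Q^s$ means $e^{-sv}$. Equation
\eqref{eq:nls} becomes
\begin{equation}\label{eq:xi}
\xi'=\xi^2-\frac br\,\xi-1+P,\qquad P'=-(p-1)\xi P,
\end{equation}
or equivalently
\begin{equation}\label{eq:X}
DX=X^2+(1-b)X+r^2(P-1),\qquad DP=-(p-1)XP.
\end{equation}
Applying $D$ once more gives
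\begin{equation}\label{eq:X2}
D^2X=(2X+1-b)\,DX+2r^2(P-1)-(p-1)X\,r^2P.
\end{equation}

Near $r=0$ the function $v$ is even and holomorphic. Since $Q$ is not constant and is largest
at $0$, we have $P(0)>1$, and
$$X=\frac{P(0)-1}{d}\,r^2+O(r^4)$$
is a real power series in $r^2$ with positive first coefficient. Hence
\begin{equation}\label{eq:zero}
\im X>0\qquad\text{for }0<\arg r<\pi/2\text{ and }|r|\text{ small}.
\end{equation}
The next lemma describes $v$ near infinity.

\begin{lem}\label{lem:infty}
The function $v$ extends holomorphically to a half-plane $\re r>R$. As $\re r\to\infty$,
\begin{equation}\label{eq:infty}
\xi=1+O\big((\re r)^{-1}\big),\qquad \xi'=O\big((\re r)^{-2}\big),\qquad P\to0.
\end{equation}
For each $\alpha<\pi/2$ we have $\im X>0$ when $0<\arg r\le\alpha$ and $|r|$ is large.
\end{lem}

\begin{proof}
The function $g=C_0^{-1}r^{b/2}e^rQ$ tends to $1$ by \eqref{eq:decay}, and $g''-2g'=N(r,g)$,
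where
$$N(r,g)=\frac{b(b-2)}{4r^2}\,g-C_0^{p-1}r^{-b(p-1)/2}e^{-(p-1)r}g^p.$$
The only solution of $g''-2g'=0$ that tends to $0$ at $+\infty$ is zero. So for large real $r$,
\begin{equation}\label{eq:volterra}
g(r)=1+\frac12\int_0^\infty(1-e^{-2t})\,N\big(r+t,g(r+t)\big)\,dt.
\end{equation}
For $\re r\ge1$ and $|g-1|\le\frac12$, both $N$ and $\partial_gN$ are $O((\re r)^{-2})$.
Thus for large $R$ the right side of \eqref{eq:volterra} is a contraction, in the supremum
norm, on the holomorphic functions on $\re r>R$ with $|g-1|\le\frac12$. It is also a
contraction on the continuous functions on $(R,\infty)$ with the same bound. Therefore the
holomorphic fixed point extends $g$. It satisfies $g-1=O((\re r)^{-1})$. Now \eqref{eq:infty}
follows from
$$v=r+\tfrac b2\log r-\log C_0-\log g$$
and Cauchy's estimates. Finally $X'=\xi+r\xi'\to1$ uniformly as $r\to\infty$ in
$|\arg r|\le\alpha$. Integrating vertically from the real axis gives the last assertion.
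\end{proof}

The following fact is known from the uniqueness theory of $Q$ (see \cite{kwong}, \cite{kz}).
We recall the short proof.

\begin{lem}\label{lem:real}
$DX>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
The Pohozaev function
$$\Pi=r^{d-2}Q^2\Big(X^2-(d-2)X+r^2\Big(\frac{2P}{p+1}-1\Big)\Big)$$
tends to $0$ at $0$ and at $\infty$, and
$$\Pi'=r^{d-1}Q^2\Big(\Big(\frac{2d}{p+1}-d+2\Big)P-2\Big).$$
The coefficient of $P$ here is positive because $p$ is subcritical, and $P$ is decreasing.
So $\Pi'$ can change sign only from positive to negative, and $\Pi\ge0$. By \eqref{eq:X},
$$DX=r^{2-d}Q^{-2}\,\Pi+\frac{p-1}{p+1}\,r^2P>0.\qedhere$$
\end{proof}

We will use the following criterion for continuation.

\begin{lem}\label{lem:cont}
Let $r_0\ne0$ and $|\omega|=1$. Suppose that $v$ is holomorphic and solves \eqref{eq:xi} near
a segment $\{r_0+t\omega\ |\ 0<t\le t_0\}$, and has a finite limit as $t\downarrow0$. Then $v$
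continues along the segment to a disc about $r_0$.
\end{lem}

\begin{proof}
The function $Q=e^{-v}$ has a nonzero limit. Since
\begin{equation}\label{eq:div}
(r^bQ')'=r^b(Q-Q^p),
\end{equation}
$Q'$ and $\xi=-Q'/Q$ have finite limits too. Cauchy's existence theorem then gives a radius of
holomorphy at $r_0+t\omega$ that is bounded below as $t\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We will continue $v$ by opening a sector around the positive axis while keeping $\im X$
positive in its upper half. Let $S_\alpha=\{r\ne0\ |\ 0<\arg r<\alpha\}$. Call
$\alpha\in(0,\pi/2]$ \emph{admissible} if $v$ extends holomorphically to $|\arg r|<\alpha$ and
$\im X>0$ on $S_\alpha$. We first show that admissibility forces two more inequalities.

\begin{lem}\label{lem:flow}
Let $\alpha$ be admissible. Then

{\rm(i)} there is no point of $S_\alpha$ at which both $\im P>0$ and $\im\xi>0$;

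{\rm(ii)} $\re\xi>0$ on $S_\alpha$.
\end{lem}

\begin{proof}
Integrating $Dv=X$ along rays from $0$ shows that $\im v>0$ on $S_\alpha$. Also $\xi\ne0$
there. Fix $r_0\in S_\alpha$, and let $r(s)$, $0\le s<s_*$, be the maximal solution in
$S_\alpha$ of
$$\dot r=1/\xi(r),\qquad r(0)=r_0.$$
Along this curve
\begin{equation}\label{eq:along}
v=v(r_0)+s,\qquad P=P(r_0)e^{-(p-1)s},\qquad \frac d{ds}\arg r=\im\frac1X<0.
\end{equation}
In particular the sign of $\im P$ is constant.

We claim that $\re r(s)\to\infty$ as $s\uparrow s_*$. For each $R$, the set
$$\{r\ |\ |r|\le R,\ 0\le\arg r\le\arg r_0,\ \im v(r)=\im v(r_0)\}$$
is a compact subset of $S_\alpha$, because $\im v$ vanishes on $[0,\infty)$. The curve
eventually leaves it for good. This follows from maximality if $s_*<\infty$, and from the first
identity in \eqref{eq:along} if $s_*=\infty$. Hence $|r(s)|\to\infty$, and the claim follows
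from $\arg r(s)\le\arg r_0<\pi/2$.

Write $\xi=\sigma+i\tau$ along the curve. By Lemma \ref{lem:infty},
\begin{equation}\label{eq:ends}
\sigma\to1,\qquad\tau\to0,\qquad P\to0\qquad(s\uparrow s_*).
\end{equation}
By \eqref{eq:xi} we have $\dot\xi=\xi+(P-1)/\xi-b/r$, that is,
\begin{align}
\dot\sigma&=\sigma+\frac{\sigma(\re P-1)+\tau\im P}{|\xi|^2}-\frac{b\re r}{|r|^2},
\label{eq:sigma}\\
\dot\tau&=\tau+\frac{\tau(1-\re P)+\sigma\im P}{|\xi|^2}+\frac{b\im r}{|r|^2}.
\label{eq:tau}
\end{align}
Since $\im X=\tau\re r+\sigma\im r>0$, at least one of $\sigma,\tau$ is positive at each $s$.

For (i), suppose that $\im P>0$ and $\tau(0)>0$. At a zero of $\tau$ we have $\sigma>0$, and so
$\dot\tau>0$ by \eqref{eq:tau}. Thus $\tau$ has no first zero and stays positive. For $s$ near
$s_*$, all terms in \eqref{eq:tau} are then positive by \eqref{eq:ends}. This contradicts
$\tau\to0$.

For (ii), suppose that $\sigma(0)\le0$. Then $\tau(0)>0$, so $\im P\le0$ by (i). At a zero of
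$\sigma$ we have $\tau>0$, and so $\dot\sigma<0$ by \eqref{eq:sigma}. Thus $\sigma$ never
becomes positive. This contradicts $\sigma\to1$.
\end{proof}

\begin{lem}\label{lem:sweep}
The angle $\pi/2$ is admissible.
\end{lem}

\begin{proof}
Small angles are admissible. For small and large $|r|$ this follows from \eqref{eq:zero} and
Lemma \ref{lem:infty}. On the remaining compact range of $|r|$ it follows from real
analyticity and Lemma \ref{lem:real}, since $\partial_\theta\im X(te^{i\theta})=\re DX$.

Let $\alpha$ be the supremum of the admissible angles. It is itself admissible. Suppose that
$\alpha<\pi/2$, and let $r_0\neq0$ be a point with $\arg r_0=\alpha$.

\smallskip\noindent
\emph{Step 1: $v$ continues across $r_0$.} Put $\gamma=\frac12+\frac\alpha\pi<1$. By Lemma
\ref{lem:flow}(ii),
$$0<\arg X<\gamma\pi\qquad\text{on }S_\alpha.$$
So $X^{1/\gamma}$ maps $S_\alpha$ into the upper half-plane. Take a disc in $S_\alpha$ tangent
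to the ray $\arg r=\alpha$ at $r_0$. By the Schwarz--Pick lemma, on the radius ending at $r_0$
we have $C^{-1}t\le|X|^{1/\gamma}\le C/t$, where $t=|r-r_0|$. With another constant $C$,
\begin{equation}\label{eq:pick}
C^{-1}t^{\gamma}\le|X|\le Ct^{-\gamma}.
\end{equation}
The upper bound is integrable, so $v$ has a finite limit at $r_0$ along the radius. By Lemma
\ref{lem:cont}, $v$ continues to a disc about $r_0$. The lower bound in \eqref{eq:pick} shows
that $X(r_0)\ne0$. Hence $0\le\arg X(r_0)\le\gamma\pi$.

\smallskip\noindent
\emph{Step 2: $\im X(r_0)>0$.} Otherwise $X(r_0)$ is real and positive, and the nonnegative
function $t\mapsto\im X(e^tr_0)$ vanishes at $t=0$. So at $r_0$,
$$\im DX=0,\qquad \im D^2X\ge0.$$
By \eqref{eq:X}, $r_0^2(P-1)$ is then real, so $\im(r_0^2P)=\im r_0^2>0$. Taking imaginary
parts in \eqref{eq:X2}, we get
$$\im D^2X(r_0)=-(p-1)X(r_0)\im r_0^2<0,$$
which is a contradiction.

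\smallskip
Thus $v$ is holomorphic, with $\im X>0$, near every point of the ray $\arg r=\alpha$. Use
\eqref{eq:zero} for small $|r|$, Lemma \ref{lem:infty} for large $|r|$, compactness in between,
and reflection in the real axis. It follows that a slightly larger angle is admissible,
contrary to the choice of $\alpha$.
\end{proof}

We now use the representation of complete Bernstein functions \cite[Theorem 6.2]{ssv}. Suppose
that $F$ is holomorphic on $\CC\setminus(-\infty,0]$, is nonnegative on $(0,\infty)$ with a
finite limit at $0$, and has $\im F\ge0$ on the upper half-plane. Then
$$F(z)=a_0+a_1z+\int_{(0,\infty)}\frac z{z+y^2}\,d\mu(y),$$
where $a_0=F(0+)$, $a_1=\lim_{z\to+\infty}F(z)/z$, and $\mu\ge0$ satisfies
$\int(1+y^2)^{-1}d\mu<\infty$.

By Lemma \ref{lem:sweep} this applies to $F(z)=X(\sqrt z)/2$. Since $X(0)=0$ and $X(r)\sim r$
at $+\infty$, we have $a_0=a_1=0$, and $\mu$ has infinite mass. Since $F$ is holomorphic near
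$0$ and real on the real axis there, Stieltjes inversion shows that
$A:=\min\operatorname{supp}\mu$ is positive. For $\re r>0$ we obtain
\begin{align}
\xi(r)&=\int\Big(\frac1{r-it}+\frac1{r+it}\Big)\,d\mu(t),\label{eq:rep}\\
v(r)&=v(0)+\int\log\Big(1+\frac{r^2}{t^2}\Big)\,d\mu(t).\label{eq:rep-v}
\end{align}
It remains to determine the form of $\mu$. Values on the imaginary axis will mean limits from
the right.

\begin{lem}\label{lem:mu}
We have $\mu=\kappa\,\delta_A+\rho(y)\,dy$, where $\rho$ is positive and real analytic on
$(A,\infty)$.
\end{lem}

\begin{proof}
\emph{Step 1: the atoms.} Fix $y>0$, put $m=\mu(\{y\})$, and let $r=x+iy$ with $x\downarrow0$.
Dominated convergence in \eqref{eq:rep} gives $x\xi\to m$ and $x^2\xi'\to-m$. The two equations
in \eqref{eq:xi} then give
\begin{equation}\label{eq:local}
x^2P\to-m(m+1),\qquad |P|=x^{-(p-1)m+o(1)}.
\end{equation}
If $m>0$, it follows that $m=\kappa$ and $P/|P|\to-1$.

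If $m=0$, then $|Q|$ and $|Q^p|$ are $x^{o(1)}$, so $Q'$ is bounded by \eqref{eq:div}. Also
$|Q|$ increases as $x\downarrow0$, since $\re\xi>0$. Thus $\xi$ is bounded, and by Lemma
\ref{lem:cont} $v$ continues across $iy$.

So all atoms have mass $\kappa$, and they form a discrete set. By \eqref{eq:rep}, away from the
atoms $\mu$ has the real analytic density
$$\rho(y)=\pi^{-1}\re\xi(iy)\ge0.$$
The point $A$ is an atom. Otherwise $\rho$ would be analytic near $A$ and zero to the left of
$A$, and $A$ would not lie in the support.

\smallskip\noindent
\emph{Step 2: the phase.} Let $M(y)=\mu([0,y))$. By \eqref{eq:rep-v},
\begin{equation}\label{eq:phase}
\lim_{x\downarrow0}\im v(x+iy)=\pi M(y)+\frac\pi2\,\mu(\{y\}).
\end{equation}
If $y$ is not an atom, this gives
\begin{equation}\label{eq:phase-P}
P(iy)=|P(iy)|\,e^{-2\pi iM(y)/\kappa}.
\end{equation}
If $y$ is an atom, it gives $P/|P|\to-e^{-2\pi iM(y)/\kappa}$. By Step 1 this limit is $-1$, so
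\begin{equation}\label{eq:quant}
M(y)\in\kappa\ZZ\qquad\text{at every atom }y.
\end{equation}

\smallskip\noindent
\emph{Step 3: $A$ is the only atom.} Suppose that there is another, and let $B>A$ be the next
one. On $(A,B)$ put $h(y)=\re v(iy)$, so that $h'(y)=-\im\xi(iy)$. By \eqref{eq:rep-v},
$$h(y)\le\kappa\log(y-A)+\kappa\log(B-y)+C.$$
Thus $h\to-\infty$ at both ends of the interval.

Suppose first that $\rho\not\equiv0$ on $(A,B)$. Then $M$ is strictly increasing there. By
\eqref{eq:phase-P} and \eqref{eq:quant}, $\im P(iy)>0$ for all $y<B$ close to $B$. At some such
$y$ we have $h'(y)<0$, that is, $\im\xi(iy)>0$. Both inequalities persist at $x+iy$ for small
$x>0$, which contradicts Lemma \ref{lem:flow}(i).

Suppose next that $\rho\equiv0$ on $(A,B)$. Then $\re\xi(iy)=0$ and $P(iy)>0$ on this interval,
by \eqref{eq:phase-P} and \eqref{eq:quant}. Let $y_1$ be a maximum point of $h$. Then
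$\xi(iy_1)=0$, and
$$a:=\xi'(iy_1)=P(iy_1)-1=-h''(y_1)\ge0.$$
In fact $a>0$, because $(\xi,P)=(0,1)$ is a constant solution of \eqref{eq:xi}. Differentiating
\eqref{eq:xi} gives $\xi''(iy_1)=iab/y_1$. At the point
$$r=iy_1+x-\frac{ib}{3y_1}\,x^2,$$
Taylor's formula gives
$$\im\big(v(r)-v(iy_1)\big)=-\frac{ab}{6y_1}\,x^3+O(x^4),\qquad
\im\xi(r)=\frac{ab}{6y_1}\,x^2+O(x^3).$$
So $\im P(r)>0$ and $\im\xi(r)>0$ for small $x>0$. This again contradicts Lemma
\ref{lem:flow}(i).

\smallskip\noindent
\emph{Step 4: $\rho>0$ on $(A,\infty)$.} We have $\im X(iy)=\pi y\rho(y)\ge0$. If $\rho(y_1)=0$
for some $y_1>A$, then $X$ and $DX$ are real at $iy_1$, and so is $P$ by \eqref{eq:X}. Along the
imaginary axis, \eqref{eq:X} is a system with real coefficients in the variable $y$. Hence $X$
is real for all $y>A$, and $\rho\equiv0$. This is impossible since $\mu$ has infinite mass.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. Formula \eqref{eq:product} follows from
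\eqref{eq:rep-v} and Lemma \ref{lem:mu}, and its right side is holomorphic and nonzero on
$\Omega$. For $y>A$ the limits of $Q$ at $iy$ from the two sides are complex conjugate. By
\eqref{eq:phase} their arguments are $\mp\pi M(y)$. As $M$ is strictly increasing, the two
limits differ outside a countable set of $y$. The same holds on the lower slit, since $Q$ is
even. So $Q$ has no holomorphic extension to a larger domain.

The function $q(y)=Q(iy)$ is positive on $[0,A)$ and solves \eqref{eq:q}. Let $r=iy$ with
$y\uparrow A$. Since $|r-iA|\le|r-it|$ on the support of $\mu$, dominated convergence in
\eqref{eq:rep} gives $(r-iA)\xi\to\kappa$ and $(r-iA)^2\xi'\to-\kappa$. By \eqref{eq:xi},
$$(A-y)^2P(iy)\to\kappa(\kappa+1).$$
This says that $q(y)\sim c(A-y)^{-\kappa}$, and the theorem is proved.

\begin{proof}[Proof of Corollary \ref{cor:1}]
The function $\phi(z)=\int\log(1+z/y^2)\,d\mu(y)$ has a completely monotone derivative on
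$(0,\infty)$. So $e^{-s\phi}$ is completely monotone. By Bernstein's theorem it is the Laplace
transform of a probability measure $\nu_s$ on $[0,\infty)$. There is no mass at $0$ because
$Q\to0$. Since $Q^s$ is integrable, Fubini's theorem gives
$$\widehat{Q^s}(k)=Q(0)^s\int_0^\infty(\pi/t)^{d/2}e^{-|k|^2/4t}\,d\nu_s(t),$$
and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
For $u=Q$, \eqref{eq:rep} gives $s_n=2\int y^{-2n-2}d\mu(y)$, so the matrices are positive
semidefinite. Conversely, suppose that they are. By Stieltjes' moment theorem,
$s_n=\int t^n\,d\eta(t)$ for a measure $\eta\ge0$ on $[0,\infty)$. Its mass is
$s_0=(\beta-1)/d>0$. Its support is compact because $u$ is analytic near $0$. The function
$$\widetilde u(r)=u(0)\exp\Big(-\int_0^r\!\!\int\frac{w\,d\eta(t)}{1+tw^2}\,dw\Big)$$
is therefore positive and real analytic on $\RR$, and tends to $0$ at infinity. It equals $u$
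near $0$, so it solves \eqref{eq:nls} everywhere. By Kwong's theorem, $\widetilde u=Q$.
\end{proof}

\begin{rem}
Formula \eqref{eq:rep-v} says that each $\nu_s$ is a generalized gamma convolution in the sense
of Thorin (see \cite{ssv}). For $d=1$, Euler's product for $\cosh$ gives the same formula with
$\mu=\kappa\sum_{n\ge0}\delta_{\kappa\pi(n+1/2)}$. For $d\ge2$ only one atom is left.
\end{rem}

\begin{rem}
Positivity of $\widehat Q$ depends on the form of the nonlinearity. For $0<\omega<3/16$, the
ground state of $-u''+\omega u=u^3-u^5$ on $\RR$ satisfies
$$u^2=\frac{4\omega}{1+\sqrt{1-16\omega/3}\,\cosh(2\sqrt\omega\,x)}.$$
It has complex singularities, but none on the imaginary axis. By the Pringsheim--Landau
theorem, $\widehat u$ changes sign.
\end{rem}

\section{Proof of Theorem \ref{th:main-2}}

We work with $Q^p$, whose singularity has order $\lambda=p\kappa=\kappa+2>1$, and return to $Q$
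through \eqref{eq:nls}. With $z=r^2$, Theorem \ref{th:main} gives
$$Q^p=Q(0)^p\Big(1+\frac z{A^2}\Big)^{-\lambda}G(z),\qquad
G(z)=\exp\Big(-p\int_A^\infty\log\Big(1+\frac z{y^2}\Big)\rho(y)\,dy\Big).$$
As in the proof of Corollary \ref{cor:1}, $G(z)=\int e^{-zw}d\nu(w)$ for a probability measure
$\nu$ on $[0,\infty)$. By the Pringsheim--Landau theorem, the Laplace transform of a positive
measure is singular at its abscissa of convergence. Since $G$ is holomorphic for $\re z>-A^2$,
the integral converges there. Monotone convergence and the last statement of Theorem
\ref{th:main} give
\begin{equation}\label{eq:moment}
Q(0)^p\int e^{A^2w}d\nu(w)
=\lim_{y\uparrow A}\Big(1-\frac{y^2}{A^2}\Big)^{\lambda}q(y)^p
=c^p\Big(\frac2A\Big)^{\lambda}.
\end{equation}
The factor $(1+z/A^2)^{-\lambda}$ is the Laplace transform of
$A^{2\lambda}t^{\lambda-1}e^{-A^2t}/\Gamma(\lambda)$. Convolving with $\nu$ and using
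\eqref{eq:moment}, we obtain
\begin{equation}\label{eq:mix}
Q(r)^p=L\int_0^\infty e^{-tr^2}\,t^{\lambda-1}e^{-A^2t}\,\ell(t)\,dt,
\end{equation}
where
$$L=\frac{c^p(2A)^\lambda}{\Gamma(\lambda)}=\frac{c\,(2A)^{\lambda}}{\Gamma(\kappa)},\qquad
\ell(t)=\frac{\int_{[0,t]}(1-w/t)^{\lambda-1}e^{A^2w}\,d\nu(w)}{\int e^{A^2w}\,d\nu(w)}.$$
Since $\lambda>1$, we have $0\le\ell\le1$ and $\ell(t)\uparrow1$ as $t\to\infty$.

Taking Fourier transforms in \eqref{eq:nls} and \eqref{eq:mix},
$$(1+|k|^2)\,\widehat Q(k)
=L\pi^{d/2}\int_0^\infty t^{\lambda-1-d/2}e^{-A^2t-|k|^2/4t}\,\ell(t)\,dt.$$
If $\ell$ is replaced by $1$, the integral is given by a Macdonald function:
$$2\Big(\frac{|k|}{2A}\Big)^{\lambda-d/2}K_{\lambda-d/2}(A|k|)
\sim2\Big(\frac{|k|}{2A}\Big)^{\lambda-d/2}\Big(\frac\pi{2A|k|}\Big)^{1/2}e^{-A|k|}.$$
For fixed $T$, the range $t\le T$ contributes $O(e^{-|k|^2/8T})$, which is negligible. On the
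range $t\ge T$ we have $\ell(T)\le\ell\le1$. Letting first $|k|$ and then $T$ tend to infinity,
we see that $\ell$ does not affect the leading term. Inserting the value of $L$ gives
\eqref{eq:fourier}.

By Corollary \ref{cor:1}, $q_n=Q(0)\int t^n\,d\nu_1(t)/n!>0$. Write
$Q^p=\sum(-1)^ng_nr^{2n}$. By \eqref{eq:mix} and the same splitting at $T$,
$$g_n=\frac L{n!}\int_0^\infty t^{n+\lambda-1}e^{-A^2t}\ell(t)\,dt
\sim L\,n^{\lambda-1}A^{-2n-2\lambda}.$$
Comparing coefficients in \eqref{eq:nls} gives
$$(2n+2)(2n+d)\,q_{n+1}=g_n-q_n.$$
As $q_n>0$, this implies $q_{n+1}=O(g_n/n^2)$, and hence $q_n=o(g_n)$. Therefore
$q_{n+1}\sim g_n/(4n^2)$, which is \eqref{eq:taylor}. This proves Theorem \ref{th:main-2}.

\begin{proof}[Proof of Corollary \ref{cor:3}]
The assumption says that $\kappa<(d+1)/2$. Fix a unit vector $e$. By \eqref{eq:fourier}, the
function $\log\widehat Q(te)+At$ tends to $-\infty$ and is $O(\log t)$ as $t\to+\infty$. It
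cannot be concave, since a concave function that tends to $-\infty$ does so at least linearly.
\end{proof}

\end{document}
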